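\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\Pr{\operatorname{\mathbb P{}}}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\la{\lambda}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cN{\mathcal N}
\newcommand\Z{{\mathbb Z}}

\begin{document}
\title[The Supermarket Model in Equilibrium]{The Supermarket Model with Arrival Rate Near One:\\ a Short Proof of the Equilibrium Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the supermarket model with $n$ servers, arrival rate $\la n$ and $d$ choices per customer. Brightwell and Luczak found a
range of parameters, with $\la\to1$ and $d\to\infty$, in which almost all queues in equilibrium have the same length~$k$, none is longer,
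and the number of queues of each shorter length is sharply concentrated. We give a short, self-contained proof of their theorem, under
slightly weaker hypotheses. A summation argument shows that it is enough to follow the process from one well-chosen state, and a single
potential function shows that the process stays near that state for a long time.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

In the supermarket model, $n$ servers work at unit rate, each with its own queue and with exponential service times. They share a Poisson
stream of customers of rate $\la n$, where $0<\la<1$. Every customer samples $d$ queues and goes to the shortest in the sample.

For fixed $\la$ and $d$, Vvedenskaya, Dobrushin and Karpelevich~\cite{vdk} and Mitzenmacher~\cite{mitz} showed that the equilibrium
proportion of queues of length at least $j$ approaches $\la^{1+d+\cdots+d^{j-1}}$ as $n\to\infty$. Luczak and McDiarmid~\cite{lmcd} proved
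rapid mixing and determined the maximum queue length. Brightwell and Luczak~\cite{bl} then treated a regime in which $\la\to1$ and
$d\to\infty$, and found that nearly all queues have the same length. Their method was developed further, with Fairthorne,
in~\cite{bfl}, for $1-\la$ and $d$ powers of~$n$. Varma, Castro and Maguluri~\cite{vcm} proved closely related results for a model with
finite buffers by another method, iterated state space collapse. Fluctuations for growing $d$ are studied in~\cite{bbd}, and the case
of fixed $d$ with $1-\la=1/n$ in~\cite{kal}.

Our purpose is to give a short proof of the main theorem of~\cite{bl}. As in that paper, we use the discrete-time
{\em $(n,d,\la)$-supermarket process}. A state is a vector $x\in\Z_+^n$ of queue lengths. With probability $\la/(1+\la)$, a step is an
{\em arrival}: a list of $d$ independent uniform queues is drawn, and a customer is added to the first of the shortest queues on the list.
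Otherwise it is a {\em potential departure}: one uniform queue is drawn, and loses a customer unless it is empty.

We write $(X^x_t)$ for the process started at $x$, and $(Y_t)$ for the process in equilibrium; the stationary distribution, well known
to exist for all $\la<1$, is denoted by $\Pi$. Let $\|x\|_1$ be the number of customers in $x$, let $u_j(x)$ be the proportion of queues
with at least $j$ customers, and let $v_j(x)=1-u_j(x)$. Logarithms are natural, and throughout we abbreviate
$$
\delta=1-\la,\qquad D=\la d,\qquad m_j=\delta D^{j-1},\qquad L=\log^2 n .
$$
The set of states of interest is
$$
\cN^\eps=\cN^\eps(n,d,\la,k)=\big\{x:\ u_{k+1}(x)=0,\ \ |v_j(x)-m_j|\le 5\eps m_j\ \ (1\le j\le k)\big\}.
$$
The following is Theorem~1.1 of~\cite{bl}.

\begin{theorem}\label{thm.main}
Given $\eps>0$, there is a constant $C$ with the following property. Let $n\ge3$, $d\ge 2$ and $\la\in(0,1)$, put
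$k=\lceil\log\delta^{-1}/\log d\rceil$, and assume that
$$
\frac{CL}{\sqrt n}\le\delta\le\frac1{CL},\qquad 4CkL\le d<\frac1\delta,\qquad
\Big(\frac{2L}{\delta}\Big)^{1/k}\le d\le\Big(\frac1{Ck\delta}\Big)^{1/(k-1)}.
$$
Then $\Pr\big(\exists t\in[0,e^{L/4}],\ Y_t\notin\cN^\eps\big)\le e^{-L/4}$.
\end{theorem}

We deduce it from a statement with explicit constants.

\begin{theorem}\label{thm.technical}
Let $n$, $d$ and $k\ge2$ be positive integers, let $\la\in(0,1)$ and $\eps\in(0,1/10]$, and put $\eta=\eps/k$. Assume that
\begin{align}
\delta d^k&\ge 2L, \label{hyp1}\\
\delta d^{k-1}&\le \eta/100, \label{hyp2}\\
\eta^2 n\delta^2d^{k-1}&\ge 600L. \label{hyp3}
\end{align}
Then $\Pr\big(\exists t\in[0,e^{L/4}],\ Y_t\notin\cN^{\eps/5}\big)\le e^{-L/4}$.
\end{theorem}

This contains Theorem~1.2 of~\cite{bl}. That result has $d$ in place of $d^{k-1}$ in~\eqref{hyp3}, assumes in addition that
$\eps\sqrt d\ge150k$, and has the larger set $\cN^\eps$ in its conclusion.

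\begin{proof}[Proof of Theorem~\ref{thm.main}]
The sets $\cN^\eps$ increase with $\eps$, so we may suppose that $\eps\le1/10$. Take $C=100/\eps$. We have $k\ge2$ because $d<1/\delta$,
and the last two assumed inequalities give \eqref{hyp1} and~\eqref{hyp2}. Also $n\delta^2\ge C^2L^2$ and $d^{k-1}\ge4^{k-1}\ge k^2$, so the
left side of~\eqref{hyp3} is at least $10^4L^2\ge600L$. Now apply Theorem~\ref{thm.technical}.
\end{proof}

For example, let $\delta=n^{-\alpha}$ and $d=\lfloor n^\beta\rfloor$, with $(k-1)\beta<\alpha<k\beta$ for some $k\ge2$. If
$2\alpha<1+(k-1)\beta$, then Theorem~\ref{thm.technical} applies for large $n$, with $\eps$ a small negative power of~$n$. Such parameters
are the subject of~\cite{bfl}, and we claim no novelty for this range. The papers \cite{bl,bfl} also contain bounds on mixing times, which
we neither use nor reprove.

The earlier proofs control the drift in states far from equilibrium. In~\cite{bl}, the process is steered from a nearly arbitrary state
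through a long sequence of nested sets, with a hitting time and an exit time estimate for each, and a second such sequence is needed to
deal with queues longer than~$k$. In~\cite{vcm}, a sequence of Lyapunov functions is used to shrink, step by step, the region in which the
equilibrium is known to lie.

We need neither iteration. For an event depending only on $u_1,\dots,u_{k+1}$, we show that the differences between its probability at
time $t$ and in equilibrium, {\em summed over all~$t$}, are at most a polynomial in~$n$, provided the initial state is reasonable. This is
a weak form of convergence, and it has an easy proof. But it implies that a set which holds the process for a superpolynomial time, from
even one such state, has stationary probability very close to~1. We may therefore start at the predicted profile, where the drifts are
almost linear, and ignore everything that happens after the process leaves a small box.

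Several ingredients are borrowed. The monotone coupling is that of~\cite{lmcd}, and the balance equation in Lemma~\ref{lem.mean} is
standard. The summation in Proposition~\ref{prop.sum} is a quantitative, stochastic version of the induction used in~\cite{vdk} to show
that the fixed point of the limiting differential equations is attracting. It can be read as a bound on the solution of a Poisson
equation, as in Stein's method for mean-field models~\cite{ying}. Our function $q$ is a simplified form of the function $Q_k$
of~\cite{bl}, and tolerances that grow by $\eps/k$ per level also appear there. Exponential potential functions of the kind we use go back
at least to Hajek~\cite{hajek}. Everything we need from these sources is proved below.

Section~\ref{sec.heuristics} records the basic drift identities and motivates the argument. Section~\ref{sec.coupling} proves the
summation bound. We define the box and estimate the drifts inside it in Section~\ref{sec.drifts}, and in Section~\ref{sec.exit} we bound
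the exit time and prove Theorem~\ref{thm.technical}.

\section{Heuristics}\label{sec.heuristics}

The {\em drift} of a function $F$ at a state $x$ is $\Delta F(x)=\E F(X^x_1)-F(x)$. For $j\ge0$, let
$$
h_j(x)=\sum_{i=1}^n\max\{x(i)-j,0\}=n\sum_{i>j}u_i(x)
$$
be the number of customers above level~$j$. In one step, $h_j$ rises by~1 with probability $\la u_j^d/(1+\la)$, falls by~1 with probability
$u_{j+1}/(1+\la)$, and otherwise does not change. Hence
\begin{equation}\label{eq.flux}
(1+\la)\Delta h_j=\phi_j,\qquad\text{where}\quad \phi_j=\la u_j^d-u_{j+1}.
\end{equation}
Since $nv_j=n+h_j-h_{j-1}$ for $j\ge1$, we also have
\begin{equation}\label{eq.drift-v}
(1+\la)n\Delta v_j=\phi_j-\phi_{j-1}.
\end{equation}
These identities are exact. The rest of this section is motivation only.

When $dv_j$ is small, $\phi_j\approx v_{j+1}-Dv_j-\delta$. Setting each $\phi_j$ to zero suggests that $v_j\approx m_j$ for $j\le k$. Near
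this profile, the drift of $v_j$ for $j<k$ is roughly proportional to $v_{j+1}-Dv_j$. So the relative error at level $j$ is pulled towards
the relative error at level $j+1$.

At level $k$ we would like a coordinate whose relative error is pulled towards zero. For $i<k$, the sum $v_{i+1}+\cdots+v_k$ is close
to $v_k$, and its drift is proportional to $\phi_k-\phi_i\approx\delta-(v_{i+1}-Dv_i)$. If we average these sums with weights proportional
to $D^{-i}$, the drifts telescope, leaving about $\delta(1-v_k/m_k)$. We use this average in place of $v_k$. If we now allow a relative
error of $\eta$ at level $k$, of $2\eta$ at level $k-1$, and so on, we get a box in which the drift points inwards across every face.

\section{Coupling}\label{sec.coupling}

The results of this section hold for all $n\ge1$, $d\ge2$ and $\la\in(0,1)$.

\begin{lemma}\label{lem.mean}
$\E\|Y_0\|_1\le n/\delta$.
\end{lemma}

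\begin{proof}
By stationarity, for all integers $a,j\ge0$,
$$
\Pr\big(h_j(Y_0)\le a<h_j(Y_1)\big)=\Pr\big(h_j(Y_1)\le a<h_j(Y_0)\big).
$$
Summing over $a$ shows that $h_j$ is as likely to rise as to fall. Thus
$\E u_{j+1}(Y_0)=\la\E[u_j(Y_0)^d]\le\la\E u_j(Y_0)$. It follows that $\E u_j(Y_0)\le\la^j$, and we sum over $j\ge1$.
\end{proof}

Couple the processes $(X^x_t)$, for all $x$, by giving them the same arrival steps, the same lists and the same potential departures.
This coupling preserves the coordinatewise order. That is clear for a potential departure. For an arrival, suppose that $x\le y$, and that
the customer joins queue $i$ in $x$ and queue $i'$ in~$y$. The order can fail only if $i\ne i'$ and $x(i)=y(i)$. But then
$$
y(i')\le y(i)=x(i)\le x(i')\le y(i'),
$$
so $i$ and $i'$ are both shortest on the list, in both states. The tie-breaking rule then puts each of them before the other, which is
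impossible.

\begin{proposition}\label{prop.sum}
Let $k\ge1$, and let $\cA$ be a set of states, membership of which depends only on $u_1,\dots,u_{k+1}$. For every state $x$,
$$
\sum_{t=0}^\infty\big|\Pr(X^x_t\in\cA)-\Pi(\cA)\big|\le 8nd^k\big(\|x\|_1+n/\delta\big).
$$
\end{proposition}

\begin{proof}
We compare with the process $(X^0_t)$ started from the empty state, so that $X^0_t\le X^x_t$ for all~$t$. Fix $T\ge1$, and set
$$
S_j=\sum_{t<T}\E\big[u_j(X^x_t)-u_j(X^0_t)\big].
$$
We have $S_0=0$, and $a^d-b^d\le d(a-b)$ whenever $0\le b\le a\le1$. So, by~\eqref{eq.flux},
\begin{align*}
0&\le(1+\la)\E\big[h_j(X^x_T)-h_j(X^0_T)\big]\\
&=(1+\la)h_j(x)+\sum_{t<T}\E\big[\phi_j(X^x_t)-\phi_j(X^0_t)\big]\ \le\ 2\|x\|_1+dS_j-S_{j+1}.
\end{align*}
By induction, $S_j\le2\|x\|_1(1+d+\cdots+d^{j-1})\le4d^{j-1}\|x\|_1$. Hence $S_1+\cdots+S_{k+1}\le8d^k\|x\|_1$.

If exactly one of $X^x_t$ and $X^0_t$ lies in $\cA$, then $u_j(X^x_t)-u_j(X^0_t)\ge1/n$ for some $j\le k+1$. Markov's inequality gives, on
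letting $T\to\infty$,
\begin{equation}\label{eq.sum}
\sum_{t=0}^\infty\big|\Pr(X^x_t\in\cA)-\Pr(X^0_t\in\cA)\big|\le8nd^k\|x\|_1 .
\end{equation}
Averaging \eqref{eq.sum} over $x$ with law $\Pi$, and using Lemma~\ref{lem.mean}, we get
$$
\sum_{t=0}^\infty\big|\Pi(\cA)-\Pr(X^0_t\in\cA)\big|\le8nd^k\cdot n/\delta .
$$
The result follows by adding this to~\eqref{eq.sum}.
\end{proof}

\section{Functions and Drifts}\label{sec.drifts}

From now on we assume the hypotheses of Theorem~\ref{thm.technical}. Its conclusion is trivial if $n=1$, so we take $n\ge2$. Note that
$\eta\le1/20$.

\begin{lemma}\label{lem.ineq}
We have
$$
n\delta\ge\frac{60000L}{\eta^3},\qquad \log n\ge40,\qquad \la^k\ge0.99,\qquad \frac1D\le\frac{\eta}{1000},\qquad
k\le\frac1\delta\le\frac n4 .
$$
\end{lemma}

\begin{proof}
Dividing \eqref{hyp3} by \eqref{hyp2} gives the first inequality, and dividing \eqref{hyp1} by \eqref{hyp2} gives $d\ge200L/\eta$. Also
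$1/\delta\ge2000d$ by~\eqref{hyp2}. Together these yield $n\ge3\cdot10^{15}L^2$. As $n\ge2$, this forces $n\ge10^{14}$, hence $L\ge1000$,
and hence $n\ge10^{21}$. Finally, \eqref{hyp2} gives $k\delta\le1/1000$, so $\la^k\ge1-k\delta\ge0.99$. The other claims are now immediate.
\end{proof}

We use these inequalities freely below. Let $\sigma=\sum_{i=0}^{k-1}D^{-i}$, so that $1-1/D\le1/\sigma\le1$, and define
$$
q=\frac1\sigma\sum_{i=0}^{k-1}D^{-i}(v_{i+1}+\cdots+v_k).
$$
In $q$, the coefficient of $v_k$ is~1, and the coefficient of each other $v_j$ lies in $[0,1]$. Put $r_j=v_j/m_j$ for $1\le j\le k$, and
$r_0=0$. Our coordinates are the relative errors
$$
z_j=r_j-1\quad(1\le j<k),\qquad z_k=\frac q{m_k}-1,\qquad z_{k+1}=0,
$$
and our box is
$$
\cB=\big\{x:\ u_{k+1}(x)=0,\ \ |z_j(x)|\le(k+1-j)\eta\ \ (1\le j\le k)\big\}.
$$
A step of the process changes at most one of $v_1,\dots,v_k$, by $1/n$. So it changes $z_j$ by at most $1/(nm_j)\le1/(n\delta)$.

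In any state with $r_j\le1.1$ for all $j<k$, we have
\begin{equation}\label{eq.close}
\sum_{j<k}v_j\le2m_{k-1},\qquad\text{and so}\qquad |z_k-(r_k-1)|\le\frac2D\le\frac\eta{500}.
\end{equation}
This applies on $\cB$, where $|r_j-1|\le k\eta=\eps$ for $j<k$. It shows that $|r_k-1|\le2\eta\le\eps$ there as well. Thus
\begin{equation}\label{eq.inclusion}
\cB\subseteq\cN^{\eps/5},
\end{equation}
and $0.9\le r_j\le1.1$ on $\cB$ for $1\le j\le k$. In particular, by~\eqref{hyp1},
\begin{equation}\label{eq.overflow}
u_k^d\le e^{-dv_k}\le\exp\big(-0.9\la^{k-1}\delta d^k\big)\le e^{-1.7L}\qquad\text{on }\cB .
\end{equation}

The next lemma says that, on $\cB$, each $z_j$ is pulled towards $z_{j+1}$ at rate $\gamma_j$, where
$$
\gamma_j=\frac{D}{(1+\la)n}\quad(1\le j<k),\qquad \gamma_k=\frac{D^{1-k}}{(1+\la)n}.
$$

\begin{lemma}\label{lem.drift}
For $x\in\cB$ and $1\le j\le k$,
\begin{align}
\big|\Delta z_j(x)-\gamma_j\big(z_{j+1}(x)-z_j(x)\big)\big|&\le\gamma_j\eta/4, \label{eq.mean}\\
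\E\big[(z_j(X^x_1)-z_j(x))^2\big]&\le\gamma_j\eta^2/(100L). \label{eq.var}
\end{align}
\end{lemma}

\begin{proof}
All functions are evaluated at $x$. For $0\le i<k$, the inequalities $0\le(1-v_i)^d-1+dv_i\le d^2v_i^2/2$ allow us to write
\begin{equation}\label{eq.linear}
\phi_i=-\delta+m_{i+1}(r_{i+1}-r_i+\rho_i),\qquad\text{where}\quad 0\le\rho_i\le\tfrac12r_idv_i\le dv_i .
\end{equation}
By \eqref{eq.close} and \eqref{hyp2}, $\sum_{i<k}\rho_i\le2dm_{k-1}\le\eta/50$.

Suppose first that $j<k$. By \eqref{eq.drift-v} and~\eqref{eq.linear},
$$
\frac{\Delta z_j}{\gamma_j}=\frac{\phi_j-\phi_{j-1}}{m_{j+1}}=r_{j+1}-r_j+\rho_j-\frac{r_j-r_{j-1}+\rho_{j-1}}D .
$$
By~\eqref{eq.close}, this differs from $z_{j+1}-z_j$ by at most $\eta/500+\eta/50+2/D\le\eta/4$, which is~\eqref{eq.mean}. Next, $z_j$
moves only if there is a departure from a queue of length $j$, or an arrival whose list contains a queue shorter than~$j$. This has
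probability at most $v_{j+1}+Dv_j\le3m_{j+1}$. So the left side of~\eqref{eq.var} is at most
$$
\frac{3m_{j+1}}{(nm_j)^2}\le\frac{6\gamma_j}{n\delta}\le\frac{\gamma_j\eta^2}{100L}.
$$

Now let $j=k$. Since $u_{k+1}=0$, we have $\phi_k=\la u_k^d$. By \eqref{eq.drift-v} and~\eqref{eq.linear}, and because
$D^{-i}m_{i+1}=\delta$,
$$
\frac{\Delta z_k}{\gamma_k}=\frac1{\delta\sigma}\sum_{i=0}^{k-1}D^{-i}(\phi_k-\phi_i)
=\frac{\la u_k^d}\delta+1-\frac1\sigma\Big(r_k+\sum_{i<k}\rho_i\Big).
$$
By~\eqref{eq.overflow}, the first term on the right is at most $1/(n\delta)\le\eta/1000$. So the expression differs from
$z_{k+1}-z_k=-z_k$ by at most $\eta/1000+1.1/D+\eta/50+\eta/500\le\eta/4$. Finally, by~\eqref{hyp3}, the left side of~\eqref{eq.var} is at
most
\[
\frac1{(nm_k)^2}\le\frac{2\gamma_k}{n\delta^2D^{k-1}}\le\frac{\gamma_k\eta^2}{100L}.\qedhere
\]
\end{proof}

\section{Exit Times}\label{sec.exit}

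Fix a state $x^*$ with no queue longer than $k$, and with exactly $\lceil nm_j\rceil$ queues shorter than $j$ for each $1\le j\le k$. Such a
state exists because $m_1<\cdots<m_k<1$. At $x^*$ we have $|r_j-1|\le1/(n\delta)\le\eta/1000$, so \eqref{eq.close} gives
$|z_j(x^*)|\le\eta/4$ for all~$j$. Also $\|x^*\|_1\le kn$.

\begin{proposition}\label{prop.exit}
For every $t\ge0$, we have $\Pr(X^{x^*}_t\notin\cB)\le2(t+1)e^{-1.7L}$.
\end{proposition}

\begin{proof}
Let $\theta=12L/\eta$. For $1\le j\le k$ and $s=\pm1$, set
$$
g_{j,s}=\exp\Big(\theta\big(sz_j-(k+1-j)\eta\big)\Big),
$$
and let
$$
\Phi=\mathbf 1_{\{u_{k+1}>0\}}+\sum_{j,s}g_{j,s}.
$$
Then $\Phi$ is bounded and non-negative, and $\Phi\ge1$ outside $\cB$. Also $\Phi(x^*)\le2ke^{-9L}\le2e^{-1.7L}$.

We claim that $\Delta g_{j,s}(x)\le2e^{-3L}$ for every $x\in\cB$. In one step from $x$, the function $g_{j,s}$ is multiplied by $e^\xi$,
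where
$$
\xi=s\theta\big(z_j(X^x_1)-z_j(x)\big),\qquad |\xi|\le\frac{\theta}{n\delta}\le1 .
$$
If $sz_j(x)\le(k+1-j)\eta-\eta/4$, then $g_{j,s}(x)\le e^{-3L}$, and the claim follows since $e^\xi-1\le2$. Otherwise, as
$sz_{j+1}(x)\le(k-j)\eta$, we have $s(z_{j+1}(x)-z_j(x))\le-3\eta/4$. Lemma~\ref{lem.drift} then gives
$$
\E\xi\le-\frac{\theta\gamma_j\eta}2=-6\gamma_jL,\qquad \E\xi^2\le\frac{\theta^2\gamma_j\eta^2}{100L}\le2\gamma_jL .
$$
Since $e^\xi\le1+\xi+\xi^2$ when $|\xi|\le1$, we get $\Delta g_{j,s}(x)\le0$ in this case. This proves the claim.

From a state in $\cB$, a queue of length $k+1$ is created with probability at most $u_k^d$. So, by~\eqref{eq.overflow},
$$
\Delta\Phi\le e^{-1.7L}+4ke^{-3L}\le2e^{-1.7L}\qquad\text{on }\cB .
$$
If $\tau$ is the first time at which $(X^{x^*}_t)$ is outside $\cB$, it follows that
\[
\Pr(\tau\le t)\le\E\Phi(X^{x^*}_{t\wedge\tau})\le\Phi(x^*)+2te^{-1.7L}\le2(t+1)e^{-1.7L}.\qedhere
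\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.technical}]
Let $\cA$ be the complement of $\cB$; membership of $\cA$ depends only on $u_1,\dots,u_{k+1}$. By~\eqref{hyp2},
$d^k\le d^{2(k-1)}\le\delta^{-2}$. So, for $x=x^*$, the bound in Proposition~\ref{prop.sum} is at most
$$
16n^2\delta^{-3}\le n^5\le e^{L/8}.
$$
Take $T=\lceil e^L\rceil$. Propositions \ref{prop.sum} and~\ref{prop.exit} give
$$
T\,\Pi(\cA)\le\sum_{t<T}\Pr(X^{x^*}_t\in\cA)+e^{L/8}\le2T^2e^{-1.7L}+e^{L/8}.
$$
Since $L\ge1600$, we obtain $\Pi(\cA)\le4e^{-0.7L}+e^{-7L/8}\le e^{-0.6L}$. By \eqref{eq.inclusion} and a union bound,
\[
\Pr\big(\exists t\in[0,e^{L/4}],\ Y_t\notin\cN^{\eps/5}\big)\le(e^{L/4}+1)e^{-0.6L}\le e^{-L/4}.\qedhere
\]
\end{proof}

\end{document}
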